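\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\length}{length}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Successive minima in positive characteristic]{Minkowski's second theorem for line bundles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambro and Ito attached successive minima $\ep_1\geq\cdots\geq\ep_d$ to a line bundle $L$ on a proper variety of dimension $d$, and proved in characteristic zero that $\prod\ep_i\leq\vol(L)\leq d!\prod\ep_i$. We prove this theorem in positive characteristic, with the same optimal constants, although the differentiation lemma behind their proof fails there. We also show that a large gap between two consecutive minima singles out a subvariety through a very general point whose multiplicity at that point is a power of $p$, and that this subvariety need not be a fiber of a fibration. As an application we obtain criteria for nonvanishing and birationality of Frobenius stable adjoint linear systems.
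\end{abstract}

\maketitle

\section{Introduction}
\textbf{Conventions:} (1) The ground field $k$ is algebraically closed of characteristic $p>0$. We assume it uncountable, so that very general points exist. Varieties are integral.
\smallskip

(2) For a closed subset $B\subseteq X$ containing $x$, $\codim_xB$ is the smallest codimension of a component of $B$ through $x$. For a Cartier divisor $L$ on a proper variety of dimension $d\geq1$, we put $\vol(L)=\limsup_m d!\,h^0(mL)/m^d$, and call $L$ big if $\vol(L)>0$.
\smallskip

(3) The standard basis of $\mathbb{R}^d$ is $e_1,\dots,e_d$, and $|\alpha|=\sum\alpha_i$ for $\alpha\in\mathbb{N}^d$. For $t_1,\dots,t_d\geq0$ we set
$$\square(t_1,\dots,t_d)=\{a\in\mathbb{R}^d_{\geq0}\mid a_i+\cdots+a_d\leq t_i\text{ for }1\leq i\leq d\}\subseteq\prod_i[0,t_i].$$
\medskip

Let $L$ be a Cartier divisor on a proper variety $X$ of dimension $d$, and let $x$ be a very general point. For $t\geq0$ denote by $B_t=B_t(x)$ the common zero locus of all sections $s\in H^0(X,mL)$, $m\geq1$, with $\ord_xs>mt$. Ambro and Ito \cite{AI20} define the \emph{successive minima} of $L$ by
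$$\ep_i=\ep_i(L)=\inf\{t\geq0\mid\codim_xB_t<i\},\qquad 1\leq i\leq d.$$
The first minimum, called the \emph{width}, is the supremum of the ratios $\ord_x(s)/m$ over nonzero sections. For $L$ ample, the last minimum is the Seshadri constant of $L$ at $x$. In characteristic zero they proved the following analogue of Minkowski's second theorem, which for surfaces is implicit in the work of Nakamaye \cite{Nak03}:
\begin{equation}\label{eq:AI}
\prod_{i=1}^d\ep_i\leq\vol(L)\leq d!\prod_{i=1}^d\ep_i.
\end{equation}

The lower bound is an inequality of B\'ezout type. The upper bound is the substantial one: it turns upper bounds for multiplicities of divisors into lower bounds for Seshadri constants. Its proof rests on the differentiation lemma of Ein, K\"uchle and Lazarsfeld and of Nakamaye (\cite{EKL95,Nak05}):
\begin{itemize}
\item[$(*)$] if $Z$ is a component of $B_t$ through $x$, then every $s\in H^0(X,mL)$ vanishes along $Z$ to order at least $\ord_x(s)-mt$.
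\end{itemize}
This lemma depends on generic smoothness, and it is false in every positive characteristic (Theorem \ref{thm:intr-example}). To our knowledge it has been open whether the upper bound in (\ref{eq:AI}) holds in positive characteristic, with any constant depending only on $d$. We prove that it holds as stated.

\subsection{Minkowski's second theorem}
We shall also use an infinitesimal version of the minima, a variant of the one introduced by Fulger and Lozovanu \cite{FL25}. Let $W_{m,n}$ be the image of $H^0(X,\fm_x^n\otimes\cO_X(mL))$ in $\fm_x^n/\fm_x^{n+1}$. It is a space of forms of degree $n$ on $T_xX$. Set
$$\lambda_i=\sup\{n/m\mid m,n\geq1,\text{ the zero locus of }W_{m,n}\text{ in }T_xX\text{ has codimension}\geq i\},$$
with $\sup\emptyset=0$. One has $\lambda_i\leq\ep_i$ and $\lambda_1=\ep_1$ (Lemma \ref{lem:basic}).

\begin{thm}\label{thm:main}
Let $L$ be a Cartier divisor on a proper variety $X$ of dimension $d$ over $k$.

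(i) For every $m\geq1$,
$$h^0(X,mL)\leq\#\big(\mathbb{Z}^d\cap m\,\square(\lambda_1,\dots,\lambda_d)\big)\leq\prod_{i=1}^d(\lfloor m\ep_i\rfloor+1).$$

(ii) We have
$$\prod_{i=1}^d\ep_i\leq\vol(L)\leq d!\vol\square(\lambda_1,\dots,\lambda_d)\leq d!\prod_{i=1}^d\lambda_i\leq d!\prod_{i=1}^d\ep_i.$$
\end{thm}

The constants $1$ and $d!$ are optimal (Remark \ref{rem:sharp}). In particular, the Seshadri constant of an ample divisor $L$ at a very general point is at least $L^d/(d\,\ep_1^{d-1})$ (Corollary \ref{cor:width}).

The proof does not look at orders of vanishing along base loci at all. Differentiating with respect to the point $x$ shows that the space of initial forms of sections of $mL$ is invariant under the translations of $T_xX$. On a curve this amounts to the classical $p$-adic criterion for generic order sequences (see \cite{SV86}). We then pass to generic initial monomials, as Fulger and Lozovanu \cite{FL25} do in characteristic zero. Many of the usual operations on these monomials are lost in characteristic $p$, because binomial coefficients vanish. Two of them have coefficient $1$: deleting a variable from a monomial altogether, and moving its whole exponent to an earlier variable. These two suffice.

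\subsection{Gaps between the minima}
Ambro and Ito raise the problem of understanding when $\ep_1/\ep_d$ is large. Over $\mathbb{C}$, a Seshadri constant which is small compared with the volume forces a fibration, by Nakamaye \cite{Nak03} and Hwang and Keum \cite{HK03}. For example, if $L$ is ample on a smooth complex surface and $\ep_2<\sqrt{3L^2/4}$, then the surface is fibered by curves computing $\ep_2$. In positive characteristic we have the following replacement.

\begin{thm}\label{thm:gap}
Let $L$ be a big Cartier divisor on a projective variety $X$ of dimension $d$. Let $1\leq i<d$ and assume $\lambda_i>2i\,\ep_{i+1}$. This holds if $\ep_i>2i\cdot d!\cdot\ep_{i+1}$, and for $i=1$ it means $\ep_1>2\ep_2$.

(i) For very general $x$, the set $B_{\ep_{i+1}}(x)$ has exactly one component $Z_x$ of codimension $i$ through $x$. There is a subvariety $\cZ\subseteq X\times X$ whose fiber over each very general point $x$ of the second factor has support $Z_x$.

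(ii) The tangent cone of $Z_x$ at $x$ is supported on a linear subspace, and $\mult_xZ_x=p^a$ for some $a\geq0$.

(iii) If the first projection $\cZ\to X$ is separable, then $a=0$, and there is a rational map on $X$ whose fiber through very general $x$ has closure $Z_x$.
\end{thm}

The inseparable case does occur, already on rational surfaces.

\begin{thm}\label{thm:intr-example}
Let $q\geq4$ be a power of $p$. There are a smooth projective rational surface $X$ and an ample divisor $L$ on it with
$$L^2=3q+3,\qquad\ep_1\geq q+1,\qquad\ep_2\leq2+1/q,$$
such that every curve through a very general point $x$ has $L$-degree at least $q+1$. The curve $Z_x$ of Theorem \ref{thm:gap} has multiplicity $q$ at $x$, and $(*)$ fails for it.
\end{thm}

So the fibration theorems of \cite{Nak03,HK03} fail in every positive characteristic, however small the ratio $\ep_2/\sqrt{L^2}$ is required to be.

\subsection{Frobenius stable adjoint linear systems}
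For $X$ smooth, let $S^0(X,K_X+L)\subseteq H^0(X,K_X+L)$ be the space of Frobenius stable sections of \cite{Sch14} (see Section \ref{sec:trace}). For ample $L$, Musta\c{t}\u{a} and Schwede \cite{MS14} proved that $|K_X+L|$ is nonempty if $\ep_d>d$ and birational if $\ep_d>2d$. As $\lambda_i\geq\lambda_d=\ep_d$ for ample $L$, the following criterion contains these two statements.

\begin{thm}\label{thm:adjoint}
Let $L$ be a big divisor on a smooth projective variety $X$ of dimension $d$.

(i) The dimension of $S^0(X,K_X+L)$ is at least the number of $\beta\in\mathbb{N}^d$ with $\sum_i(\beta_i+1)/\lambda_i<1$. In particular, it is nonzero if $\sum_i1/\lambda_i<1$.

(ii) If $L$ is ample and $\sum_i1/\lambda_i<1/2$, then $S^0(X,K_X+L)$ defines a birational map.
\end{thm}

\subsection{Remarks and a question}
(1) The constant $1$ in Theorem \ref{thm:adjoint} (i) is optimal, as $\cO_{\mathbb{P}^d}(d)$ shows.
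\smallskip

(2) Along the way we bound the generic infinitesimal Newton--Okounkov body from inside by a simplex and from outside by $\square(\lambda_1,\dots,\lambda_d)$ (Proposition \ref{prop:simplex}). In characteristic zero, bounds of this form are due to \cite{FL25}.
\smallskip

(3) For big $L$ we prove $\lambda_i\leq\ep_i\leq d!\,\lambda_i$. We do not know whether $\lambda_i=\ep_i$ for all $i$ in positive characteristic.
\medskip

Section \ref{sec:pre} fixes the notation and lists the standard facts that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorems \ref{thm:gap} and \ref{thm:intr-example} in Section \ref{sec:gap}, and Theorem \ref{thm:adjoint} in Section \ref{sec:adjoint}.

\section{Preliminaries}\label{sec:pre}

\subsection{Very general points}\label{sec:generic}
Choose a countable algebraically closed subfield $k_0\subset k$ and a model $(X_0,L_0)$ of $(X,L)$ over $k_0$, projective if $X$ is. We call $x\in X(k)$ \emph{very general} if it lies over the generic point of $X_0$. This excludes countably many proper closed subsets. Such a point is smooth, no nonzero section defined over $k_0$ vanishes at it, and it defines an embedding of $K=k_0(X_0)$ into $k$.

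Trivialize $L_0$ at the generic point, so that $V_m:=H^0(X_0,mL_0)\subseteq K$. Let $I$ be the kernel of the multiplication map $K\otimes_{k_0}K\to K$, and put
$$R=(K\otimes_{k_0}K)_I.$$
This is the local ring of $X_0\times X_0$ at the generic point of the diagonal. We regard the second factor as the parameter $x$. Then $R$ is also the local ring of $X_0\otimes_{k_0}K$ at its tautological $K$-point, and this point becomes $x$ after the extension $K\subset k$. If $u_1,\dots,u_d$ is a separating transcendence basis of $K/k_0$, the elements $z_j=u_j\otimes1-1\otimes u_j$ form a regular system of parameters of $R$, and $\gr R=K[z_1,\dots,z_d]$.

The filtration of $H^0(X,mL)$ by order at $x$ is obtained by extension of scalars from the $I$-adic filtration of $V_m\otimes_{k_0}K$. Hence $B_t$ and $W_{m,n}$ come from objects over $K$ which do not depend on $x$. In particular $\ep_i$ and $\lambda_i$ do not depend on the very general point $x$.

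\begin{lem}\label{lem:basic}
We have $\lambda_i\leq\ep_i<\infty$ and $\lambda_1=\ep_1$. If $L$ is ample, then $\lambda_d=\ep_d$ is the Seshadri constant of $L$ at $x$.
\end{lem}
\begin{proof}
Take a birational morphism $\pi:X'\to X$ from a normal projective variety, defined over $k_0$, and a very ample divisor $H$ on $X'$. As $\pi$ is an isomorphism near $x$, a nonzero section of $mL$ has order at most $m\,\pi^*L\cdot H^{d-1}$ at $x$. So the minima are finite. Both $\lambda_1$ and $\ep_1$ are the supremum of the ratios $\ord_x(s)/m$.

Suppose that the zero locus of $W_{m,n}$ has codimension at least $i$. It contains the tangent cone at $x$ of the common zero locus of the sections of $mL$ of order at least $n$. Thus $\codim_xB_t\geq i$ for $t<n/m$, which gives $\lambda_i\leq\ep_i$.

Let $L$ be ample, with Seshadri constant $\ep$ at $x$. If $t<\ep_d$, no curve $C$ through $x$ lies in $B_t$, so $L\cdot C\geq t\mult_xC$. Hence $\ep_d\leq\ep$. The description of $\ep$ by separation of jets (\cite[Theorem 5.1.17]{Laz04}, valid in any characteristic, see \cite{MS14}) gives $\ep\leq\lambda_d$.
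\end{proof}

\subsection{Generic initial monomials}\label{sec:gin}
We order the monomials of a fixed degree reverse lexicographically: $z^\alpha\succ z^\beta$ if the last nonzero entry of $\alpha-\beta$ is negative. The following is a special case of the theorem of Galligo and Bayer--Stillman that generic initial ideals are Borel-fixed, which holds in every characteristic.

\begin{thm}[{\cite[Theorems 15.18 and 15.20]{Eis95}}]\label{thm:gin}
Let $W$ be a linear space of forms of degree $n$ on a $d$-dimensional vector space. For a general choice of linear coordinates $z_1,\dots,z_d$, the span of the leading monomials of the elements of $W$ is stable under the substitutions $z_j\mapsto z_j+z_i$ with $i<j$.
\end{thm}

Since $k$ is uncountable, we can choose linear coordinates on $T_xX$ such that
\begin{itemize}
\item[(G1)] the conclusion of Theorem \ref{thm:gin} holds for every $W_{m,n}$; and
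\item[(G2)] whenever the zero locus of $W_{m,n}$, $n\geq1$, has codimension at least $i$, it meets $\Lambda_i=\{z_{i+1}=\cdots=z_d=0\}$ only at the origin.
\end{itemize}
For a nonzero section $s$ of a line bundle, let $\nu(s)\in\mathbb{N}^d$ be the exponent, in these coordinates, of the leading monomial of the initial form of $s$ at $x$. Then $|\nu(s)|=\ord_xs$ and $\nu(ss')=\nu(s)+\nu(s')$. Put
$$E_m=\nu\big(H^0(X,mL)\setminus\{0\}\big).$$
We have $E_m+E_{m'}\subseteq E_{m+m'}$ and $\#E_m=\sum_{n\geq0}\dim W_{m,n}=h^0(X,mL)$.

\subsection{Multiplicities}\label{sec:mult}
We write $e(A)$ for the multiplicity of a Noetherian local ring $A$. The following facts are standard; see \cite[\S14]{Mat86}, \cite[Theorem 40.6]{Nag62} and \cite[\S\S4.3--4.7]{EGA}.
\begin{itemize}
\item[(M1)] Let $S$ be a regular local ring and $f_1,\dots,f_r$ elements of its maximal ideal. If they form a system of parameters, then $\length S/(f_1,\dots,f_r)\geq\prod\ord f_j$. If their initial forms are a regular sequence, then $e(S/(f_1,\dots,f_r))=\prod\ord f_j$.
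\item[(M2)] $e(A)=\sum_Q\length(A_Q)\,e(A/Q)$, where $Q$ runs over the primes with $\dim A/Q=\dim A$.
\item[(M3)] A local ring of a variety has multiplicity one if and only if it is regular.
\item[(M4)] For a finitely generated field extension $F/K$, the ring $F\otimes_K\bar K$ is Artinian and the lengths of its local rings are powers of $p$. It is local if $K$ is separably closed in $F$, and it is reduced if and only if $F/K$ is separable.
\end{itemize}

\subsection{The trace of Frobenius}\label{sec:trace}
Let $X$ be smooth and projective and $q=p^e$. The trace of the $e$-th Frobenius map induces
$$\Tr^e:H^0(X,K_X+qL)\to H^0(X,K_X+L).$$
The images decrease with $e$, and for $e\gg0$ they are equal to a subspace denoted by $S^0(X,K_X+L)$ (\cite{Sch14}). Choose regular parameters $z_1,\dots,z_d$ at a closed point and a local trivialization of $L$, and write $\mathbf{1}=(1,\dots,1)$ and $dz=dz_1\wedge\cdots\wedge dz_d$. Then (see \cite{MS14})
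\begin{equation}\label{eq:trace}
\Tr^e\Big(\sum_\alpha c_\alpha z^\alpha dz\Big)=\sum_\gamma c_{q\gamma+(q-1)\mathbf{1}}^{1/q}\,z^\gamma dz.
\end{equation}

\section{Minkowski's second theorem}\label{sec:main}

\subsection{Translation invariance of initial forms}
Keep the notation of Section \ref{sec:generic}. Since $K$ is finite and separable over $k_0(u_1,\dots,u_d)$, there is a unique $k_0$-algebra homomorphism
$$K\to K[[w_1,\dots,w_d]],\qquad f\mapsto\sum_\beta D^{(\beta)}(f)\,w^\beta,$$
with $D^{(0)}=\mathrm{id}$ which sends $u_j$ to $u_j+w_j$. The operators $D^{(\beta)}$ are the Hasse derivatives. Put $\partial^{(\beta)}=\mathrm{id}\otimes D^{(\beta)}$. This operator on $K\otimes_{k_0}K$ differentiates the parameter only, so it preserves $V_m\otimes_{k_0}K$.

\begin{lem}\label{lem:diff}
Let $s\in I^n$ have class $\sum_{|\alpha|=n}c_\alpha z^\alpha$ in $I^n/I^{n+1}$, and let $|\beta|\leq n$. Then $\partial^{(\beta)}s\in I^{n-|\beta|}$, and its class modulo $I^{n-|\beta|+1}$ is
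$$(-1)^{|\beta|}\sum_\alpha\binom{\alpha}{\beta}c_\alpha z^{\alpha-\beta}.$$
Consequently $W_m:=\bigoplus_{n\geq0}W_{m,n}$ is invariant under the translations of $T_xX$.
\end{lem}
\begin{proof}
The map $\sigma=\sum_\beta w^\beta\partial^{(\beta)}$ is a ring homomorphism $K\otimes K\to(K\otimes K)[[w]]$. Let $\mathfrak{n}$ be the ideal of series with constant term in $I$. Then $\sigma(I)\subseteq\mathfrak{n}$ and $\sigma(z_j)=z_j-w_j$. Regard the $c_\alpha$ as elements of $1\otimes K$. Since $\sigma(c_\alpha)\equiv c_\alpha$ modulo $\mathfrak{n}$, we get
$$\sigma(s)\equiv\sum_\alpha c_\alpha(z-w)^\alpha\pmod{\mathfrak{n}^{n+1}}.$$
The coefficient of $w^\beta$ in an element of $\mathfrak{n}^{n+1}$ lies in $I^{n+1-|\beta|}$. Comparing coefficients proves the first assertion.

After extending scalars to $k$, we see that for $G\in W_m$ all coefficients of $G(z+w)$, viewed as a polynomial in $w$, belong to $W_m$. This gives the second assertion.
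\end{proof}

Translation invariance does not depend on the linear coordinates. As $k$ is infinite, it implies in any such coordinates that $W_m$ is stable under the operators
\begin{equation}\label{eq:divided}
z^\gamma\longmapsto\binom{\gamma}{\beta}z^{\gamma-\beta},\qquad\beta\in\mathbb{N}^d.
\end{equation}
For the rest of this section we use the coordinates of Section \ref{sec:gin}.

\begin{prop}\label{prop:box}
For every $m\geq1$ we have $E_m\subseteq m\,\square(\lambda_1,\dots,\lambda_d)$.
\end{prop}
\begin{proof}
Let $\alpha\in E_m$, fix $i$, and put $n=\alpha_i+\cdots+\alpha_d$. We must show $n\leq m\lambda_i$, and may assume $n\geq1$.
\smallskip

\textbf{Step 1:} The vector $(0,\dots,0,\alpha_i,\dots,\alpha_d)$ belongs to $E_m$.

Take $G\in W_{m,|\alpha|}$ with leading monomial $z^\alpha$, and apply (\ref{eq:divided}) with $\beta=(\alpha_1,\dots,\alpha_{i-1},0,\dots,0)$. We have $\binom{\alpha}{\beta}=1$. Any other monomial $z^\gamma$ of $G$ is sent either to zero or to a multiple of $z^{\gamma-\beta}\prec z^{\alpha-\beta}$. So we obtain an element of $W_{m,n}$ with leading monomial $z^{\alpha-\beta}$.
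\smallskip

\textbf{Step 2:} The vectors $ne_1,\dots,ne_i$ belong to $E_m$.

Let $\gamma\in E_m$ and $j<l$. After the substitution $z_l\mapsto z_l+z_j$ in $z^\gamma$, the monomial with exponent $\gamma-\gamma_le_l+\gamma_le_j$ appears with coefficient $1$. By (G1) this exponent is in $E_m$. For $j\leq i$, start from the vector of Step 1 and do this for each $l>j$. The result is $ne_j$.
\smallskip

\textbf{Step 3:} By Step 2 the initial ideal of the ideal generated by $W_{m,n}$ contains $z_1^n,\dots,z_i^n$. A homogeneous ideal and its initial ideal have the same Hilbert function. Hence the zero locus of $W_{m,n}$ has codimension at least $i$, and $n/m\leq\lambda_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Since $\#E_m=h^0(X,mL)$, Proposition \ref{prop:box} and Lemma \ref{lem:basic} give (i). Dividing by $m^d/d!$ and letting $m\to\infty$, we get the upper bounds in (ii).

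For the lower bound we may assume $\ep_d>0$. Choose $0<t_i<\ep_i$, so that $\codim_xB_{t_i}\geq i$. Each $B_{t_i}$ is cut out by finitely many of the sections defining it. Taking powers, we find $m$ such that for every $i$ the space
$$U_i=\{s\in H^0(X,mL)\mid\ord_xs>mt_i\}$$
has common zero locus $B_{t_i}$. Choose $s_i\in U_i$ successively, not vanishing on any component through $x$ of $\{s_1=\cdots=s_{i-1}=0\}$. This is possible because these components have codimension $i-1$. Choose also $s_0\in V_m\setminus\{0\}$; it does not vanish at $x$. The functions $s_i/s_0$ form a system of parameters at $x$, and by (M1) the colength $c$ of the ideal they generate is at least $m^d\prod t_i$.

The rational map $g=(s_0:\cdots:s_d)$ to $\mathbb{P}^d$ is quasi-finite at $x$, and $\hat{\cO}_{X,x}$ is free of rank $c$ over $\hat{\cO}_{\mathbb{P}^d,g(x)}$. By Zariski's main theorem, a neighborhood of $x$ is open in the normalization of $\mathbb{P}^d$ in $k(X)$. Hence $\deg g\geq c$.

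Let $\pi:X'\to X$ be a birational morphism from a normal projective variety on which $g$ is a morphism. Then $\pi^*(mL)-g^*\cO(1)$ is effective. Moreover $\vol(\pi^*L)=\vol(L)$, because $\pi_*\cO_{X'}/\cO_X$ is supported in dimension less than $d$. Therefore
$$m^d\vol(L)\geq\vol(g^*\cO(1))=\deg g\geq m^d\prod t_i.$$
Letting $t_i\to\ep_i$ completes the proof. \qed

\begin{cor}\label{cor:width}
We have
$$\vol(L)\leq\ep_1^d-(\ep_1-\ep_d)^d\leq d\,\ep_1^{d-1}\ep_d.$$
If $L$ is big, then $0<\lambda_i\leq\ep_i\leq d!\,\lambda_i$ for every $i$.
\end{cor}
\begin{proof}
The set $\square(\lambda_1,\dots,\lambda_d)$ lies in $\{a\in\mathbb{R}^d_{\geq0}\mid\sum a_i\leq\ep_1,\ a_d\leq\ep_d\}$, which has volume $(\ep_1^d-(\ep_1-\ep_d)^d)/d!$. If $L$ is big, Theorem \ref{thm:main} (ii) shows that all $\lambda_i$ are positive and that $\prod(\ep_i/\lambda_i)\leq d!$. Each factor is at least $1$.
\end{proof}

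\begin{rem}\label{rem:sharp}
The lower bound in Theorem \ref{thm:main} (ii) is attained by $\cO_{\mathbb{P}^d}(1)$. For the upper bound take $L=\cO(w_1,\dots,w_d)$ on $(\mathbb{P}^1)^d$, with all $w_j>0$. A section of $mL$ of order greater than $m(w_i+\cdots+w_d)$ at $x$ vanishes on the copy through $x$ of the product of the last $d-i+1$ factors. So $\ep_i\leq w_i+\cdots+w_d$. As $\vol(L)=d!\prod w_j$, the ratio $\vol(L)/\prod\ep_i$ tends to $d!$ when all $w_j/w_{j+1}\to\infty$.
\end{rem}

\section{Gaps between the minima}\label{sec:gap}

\subsection{Proof of Theorem \ref{thm:gap}}
The two remarks on the hypothesis follow from Corollary \ref{cor:width} and Lemma \ref{lem:basic}. The idea of the proof is to differentiate the parameter, as in \cite{EKL95}, but to count multiplicities on the fibers of the \emph{first} projection $X\times X\to X$. There the derivatives do compute orders of vanishing.

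Put $\ep=\ep_{i+1}$. We have $B_\ep=\bigcap_{t>\ep}B_t$, so $B_\ep=B_t$ for $t$ slightly larger than $\ep$. Since $\ep<\ep_i$, it follows that $\codim_xB_\ep=i$. Consider the ideal of $R$ generated by all $s\in V_m\otimes_{k_0}K$, $m\geq1$, of order greater than $m\ep$. It defines $B_\ep$ near $x$. Let $P$ be the intersection of its minimal primes of height $i$, and put $A=R/P$.

Let $K_1=K\otimes1$ and $K_2=1\otimes K$ be the two copies of $K$ in $R$. Each of them maps isomorphically onto the residue field $K$, by the identity. For $j=1,2$ put
$$R_j=R\otimes_{K_j}\bar K,\qquad A_j=A\otimes_{K_j}\bar K.$$
Each $R_j$ is the local ring of $X_0\otimes_{k_0}\bar K$ at a smooth closed point. The components of $B_\ep$ of codimension $i$ through $x$ correspond to the minimal primes of $A_2$. The two $K$-structures agree on associated graded rings, so
\begin{equation}\label{eq:gr}
\gr R_1=\gr R\otimes_K\bar K=\gr R_2,\qquad\gr A_1=\gr A\otimes_K\bar K=\gr A_2.
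\end{equation}

\textbf{Step 1:} The ring $(A_1)_{\mathrm{red}}$ is regular.

By hypothesis there are $m,n$ with $n>2im\ep$ such that the zero locus of $W_{m,n}$ has codimension at least $i$. As $K$ is infinite, we can choose $s_1,\dots,s_i\in V_m\otimes_{k_0}K$ of order $n$ whose initial forms are a regular sequence in $\gr R$. Put $b=\lceil n-m\ep\rceil$. For $|\beta|<b$, Lemma \ref{lem:diff} shows that $\partial^{(\beta)}s_j$ has order greater than $m\ep$. Hence $\partial^{(\beta)}s_j\in P$.

Let $Q$ be a minimal prime of $PR_1$. It has height $i$, and it defines a subvariety $Y$ of $X_0\otimes_{k_0}\bar K$. In $R_1$ the elements of $K_1$ are constants, and the $\partial^{(\beta)}s_j$ are the Taylor coefficients of $s_j$ in the \'etale coordinates $1\otimes u_1,\dots,1\otimes u_d$. So $s_j$ has order at least $b$ at the general closed points of $Y$. Since $Y$ is generically smooth over $\bar K$, this means $s_j\in Q^b(R_1)_Q$. The $s_j$ form a system of parameters of $(R_1)_Q$. Now (M1), (M2) and (\ref{eq:gr}) give
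$$n^i=e\big(R_1/(s_1,\dots,s_i)\big)\geq b^i\sum_Qe(R_1/Q).$$
On the other hand $(b/n)^i>(1-\frac{1}{2i})^i\geq\frac12$. Thus there is only one $Q$, and $e(R_1/Q)=1$. By (M3) the ring $(A_1)_{\mathrm{red}}=R_1/Q$ is regular.

In particular $P$ is prime. Let $F$ be the fraction field of $A$, let $\cZ_0\subseteq X_0\times X_0$ be the subvariety defined by $P$, and let $\cZ=\cZ_0\otimes_{k_0}k$. It contains the diagonal.
\smallskip

\textbf{Step 2:} We prove (i).

Let $\tilde A$ be the normalization of $A$. The ring $(\tilde A\otimes_{K_1}\bar K)_{\mathrm{red}}$ is integral over $R_1/Q$, and is contained in $(F\otimes_{K_1}\bar K)_{\mathrm{red}}$, which is the fraction field of $R_1/Q$. By Step 1 it equals $R_1/Q$. So $\tilde A\otimes_{K_1}\bar K$ is local. It follows that $\tilde A$ is local and that its residue field $\kappa$ is purely inseparable over $K$.

A finite separable extension of $K_2$ inside $F$ lies in $\tilde A$. It embeds into $\kappa$ over $K$, so it is trivial. By (M4) the generic fiber of the second projection $\cZ_0\to X_0$ is geometrically irreducible. In particular $A_2$ has a single minimal prime, which proves (i).
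\smallskip

\textbf{Step 3:} We prove (ii).

The support of a tangent cone does not change on passing to the reduced structure. So by Step 1 and (\ref{eq:gr}), the tangent cone of $Z_x$ at $x$ is supported on a linear subspace. By (M4) the local ring $F\otimes_{K_j}\bar K$ has length $p^{a_j}$ for some $a_j\geq0$. Then (M2) and (\ref{eq:gr}) yield
\begin{equation}\label{eq:mult}
p^{a_1}=e(A_1)=e(A_2)=p^{a_2}\mult_xZ_x.
\end{equation}

\textbf{Step 4:} We prove (iii).

Assume $F/K_1$ is separable. Then $a_1=0$, so (\ref{eq:mult}) gives $a_2=0$ and $\mult_xZ_x=1$. Also $PR_1=Q$. By Step 1 and the faithful flatness of $R_P\to(R_1)_Q$, we get $s_j\in P^bR_P$. Note that $b\geq n-m\ep>m\ep$.

Let $y\in Z_x(k)$ be such that $(y,x)$ lies over the generic point of $\cZ_0$. Such points are dense in $Z_x$, and they are very general in $X$. View the $s_j$ as sections on $X$, by evaluating the parameter at $x$. They have order at least $b>m\ep$ at $y$, so they vanish on $Z_y\subseteq B_\ep(y)$. The ideal $(s_1,\dots,s_i)R_P$ is primary to the maximal ideal, so near $y$ the common zero locus of the $s_j$ is $Z_x$. Therefore $Z_y=Z_x$.

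By Step 2 and $a_2=0$, the second projection of $\cZ_0$ is flat with geometrically integral fibers over a dense open subset. On this subset it defines a morphism $\psi$ to the Hilbert scheme. We have shown that $\psi(y)=\psi(x)$ for a dense set of $y\in Z_x$. Conversely, $\psi(y)=\psi(x)$ implies $y\in Z_x$, because $\cZ$ contains the diagonal. So $Z_x$ is the closure of the fiber of $\psi$ through $x$. \qed

\subsection{Proof of Theorem \ref{thm:intr-example}}
We use the well-known net of plane curves of degree $q+1$ through $\mathbb{P}^2(\mathbb{F}_q)$. For $q=2$ it is Serre's example of a linear system with moving singular points (\cite[Exercise III.10.7]{Har77}).

Let $X$ be the blow-up of $\mathbb{P}^2$ at its $q^2+q+1$ points defined over $\mathbb{F}_q$. Let $h$ be the pullback of a line and $N$ the sum of the exceptional curves. Put
$$M=(q+1)h-N,\qquad L=M+h.$$
Then $M^2=q$ and $M\cdot h=q+1$, so $L\cdot M=2q+1$ and $L^2=3q+3$.

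For very general $x=(1:a:b)$, consider the plane curve
$$\det\begin{pmatrix}T_0&T_1&T_2\\T_0^q&T_1^q&T_2^q\\1&a^q&b^q\end{pmatrix}=0.$$
It passes through every point of $\mathbb{P}^2(\mathbb{F}_q)$. In the coordinates $u=T_1/T_0-a$ and $v=T_2/T_0-b$ its equation is
$$\big((a-a^q)v^q-(b-b^q)u^q\big)+\big(uv^q-vu^q\big)=0.$$
The zeros of the second form are the points of $\mathbb{P}^1(\mathbb{F}_q)$. The first form vanishes at none of them, since $a-a^q$ and $b-b^q$ are linearly independent over $\mathbb{F}_q$. A sum of two coprime forms of consecutive degrees is irreducible. So the curve is irreducible of degree $q+1$ and has multiplicity $q$ at $x$. Intersecting with lines through $x$ shows that it is smooth elsewhere. Hence its strict transform $C$ belongs to $|M|$.

Since $C$ is irreducible and $C^2>0$, the divisor $M$ is nef. A curve of $h$-degree zero is exceptional and has $M$-degree one. So $L$ is ample by the Nakai--Moishezon criterion. An irreducible curve $\Gamma\neq C$ through $x$ satisfies $L\cdot\Gamma=C\cdot\Gamma+h\cdot\Gamma\geq q+1$, and $L\cdot C=2q+1$.

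Put $t=2+1/q=L\cdot C/\mult_xC$. Every section of $mL$ of order greater than $mt$ at $x$ vanishes on $C$. So $C\subseteq B_t$ and $\ep_2\leq t$. For a general line $\ell$ through $x$, the divisor $C+\ell\in|L|$ has multiplicity $q+1>t$ at $x$. Hence $\ep_1\geq q+1$ and $B_t=C$.

As $q\geq4$, we have $\ep_1>2\ep_2$. So Theorem \ref{thm:gap} applies, and $Z_x=C$. Finally, $C+\ell$ has multiplicity one along $C$, whereas $(*)$ would require multiplicity at least $q-1-1/q$. \qed

\section{Frobenius stable adjoint linear systems}\label{sec:adjoint}
In this section $X$ is projective, $L$ is big, and we use the coordinates of Section \ref{sec:gin}.

\subsection{Sections with prescribed leading monomial}
Let $H$ be a very ample divisor defined over $k_0$, and let $c\geq1$. For all $l\gg0$ the divisor $lL-cH$ has a nonzero section over $k_0$ (\cite[Proposition 2.2.6 and Corollary 2.2.10]{Laz04}). As $cH$ separates $c$-jets at $x$, we obtain
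\begin{equation}\label{eq:jets}
W_{l,n}=k[z_1,\dots,z_d]_n\quad\text{for all }n\leq c\text{ and }l\geq l_0(c).
\end{equation}
Let $\Delta$ be the closure of $\bigcup_m\frac1mE_m$. It is convex, and up to a linear change of coordinates it is the generic infinitesimal Newton--Okounkov body of $L$ at $x$.

\begin{prop}\label{prop:simplex}
We have $\lambda_i=\sup\{n/m\mid ne_i\in E_m\}$. Consequently
$$\mathrm{conv}(0,\lambda_1e_1,\dots,\lambda_de_d)\subseteq\Delta\subseteq\square(\lambda_1,\dots,\lambda_d).$$
\end{prop}
\begin{proof}
Proposition \ref{prop:box} gives the second inclusion, and shows that the supremum is at most $\lambda_i$. Also $0\in\Delta$ by (\ref{eq:jets}).

Suppose that the zero locus of $W_{m,n}$ has codimension at least $i$, with $n\geq1$. Put $S=k[z_1,\dots,z_i]$ and $U=W_{m,n}|_{\Lambda_i}\subseteq S_n$. By (G2) the ideal generated by $U$ contains all forms of large degree. So there is $c$ with $S_{an+c}=U^aS_c$ for all $a\geq0$. Fix $l\geq l_0(c)$. By (\ref{eq:jets}), the space $W_{am+l,an+c}$ contains a form whose restriction to $\Lambda_i$ is $z_i^{an+c}$. All other monomials of this form involve some $z_j$ with $j>i$, so its leading monomial is $z_i^{an+c}$. Thus $(an+c)e_i\in E_{am+l}$. Letting $a\to\infty$, we see that the supremum is at least $n/m$.
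\end{proof}

\begin{lem}\label{lem:fill}
Let $a_1,\dots,a_d>0$ satisfy $\sum a_i/\lambda_i<1$. Then for all $l\gg0$, the set $E_l$ contains every $\alpha\in\mathbb{N}^d$ with $\alpha_i\leq la_i$ for all $i$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:simplex} there are $m_i,n_i\geq1$ with $n_ie_i\in E_{m_i}$ and $\delta:=1-\sum a_im_i/n_i>0$. Write $\alpha_i=b_in_i+r_i$ with $0\leq r_i<n_i$, and put $l'=l-\sum b_im_i$. Then $l'\geq\delta l$. If $\delta l\geq l_0(\sum n_i)$, we have $r=(r_1,\dots,r_d)\in E_{l'}$ by (\ref{eq:jets}). Hence $\alpha=r+\sum b_in_ie_i\in E_l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adjoint}}
We pass from sections of $p^eL$ to sections of $K_X+L$ as in \cite{MS14}. The combination of the trace map with Castelnuovo--Mumford regularity appears in \cite{Ke08,Sch14}. Throughout, $q=p^e$ is so large that the image of $\Tr^e$ is $S^0(X,K_X+L)$.
\smallskip

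(i) Let $\beta\in\mathbb{N}^d$ satisfy $\sum(\beta_i+1)/\lambda_i<1$. Since $L$ is big, for some $c$ there is a nonzero section $\omega$ of $K_X+cL$ defined over $k_0$. It does not vanish at $x$. Apply Lemma \ref{lem:fill} with $a_i$ slightly larger than $\beta_i+1$. For $q\gg0$ we find $s\in H^0(X,(q-c)L)$ with
$$\nu(s\omega)=\nu(s)=q\beta+(q-1)\mathbf{1}.$$
The map $\gamma\mapsto q\gamma+(q-1)\mathbf{1}$ respects both the comparison of degrees and the order $\succ$. Apply (\ref{eq:trace}) in regular parameters lifting our linear coordinates. It shows that $\Tr^e(s\omega)$ is nonzero and $\nu(\Tr^e(s\omega))=\beta$. Sections with distinct values of $\nu$ are linearly independent, so (i) follows.
\smallskip

(ii) The previous paragraph applies to $\beta=0,e_1,\dots,e_d$. So the map defined by $S^0(X,K_X+L)$ is unramified at $x$. It remains to prove that it is injective on a dense open subset.

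Choose $\theta$ with $\sum1/\lambda_i<\theta<1/2$, and put $l=\lceil\theta q\rceil$. Fix $c$ such that $H=cL$ is very ample. For $q\gg0$ the following hold:
\begin{itemize}
\item[(a)] $E_l\supseteq\{0,\dots,q-1\}^d$, by Lemma \ref{lem:fill} with $a_i=1/\theta$;
\item[(b)] $H^j(X,lL-(j-1)H)=0$ for all $j\geq1$, by Serre vanishing;
\item[(c)] $K_X+(q-2l-c)L$ is globally generated.
\end{itemize}
Fix such a $q$. For a closed point $y$, let $\fm_y^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $\fm_y$, and consider
\begin{equation}\label{eq:frobjets}
H^0(X,lL)\to\cO_X(lL)\otimes\cO_X/\fm_y^{[q]}.
\end{equation}
For $y=x$, the $q^d$ sections given by (a) have linearly independent images, because their leading monomials are distinct and survive in the quotient. So (\ref{eq:frobjets}) is surjective for $y=x$. Surjectivity means that the pushforward of $\cO_X(lL)$ by the $e$-th Frobenius map is globally generated at $y$. Hence it holds for all $y$ in a dense open subset $U$.

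Let $y,y'\in U$ be distinct. By (b) and the surjectivity of (\ref{eq:frobjets}), the sheaf $\fm_y^{[q]}\otimes\cO_X(lL+H)$ is $0$-regular with respect to $H$, hence globally generated. Take a section $s'$ of it with $s'(y')\neq0$. By (c), take a section $\omega$ of $K_X+(q-2l-c)L$ with $\omega(y')\neq0$. By the surjectivity of (\ref{eq:frobjets}) at $y'$, there is $s\in H^0(X,lL)$ such that, in regular parameters at $y'$,
$$ss'\omega\equiv(z_1\cdots z_d)^{q-1}dz\pmod{\fm_{y'}^{[q]}}.$$
By (\ref{eq:trace}), the section $\Tr^e(ss'\omega)\in S^0(X,K_X+L)$ does not vanish at $y'$. It vanishes at $y$, since $s'$ lies in $\fm_y^{[q]}$. So $S^0(X,K_X+L)$ separates the points of $U$. \qed

\end{document}
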